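\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\tb}{\widetilde{b}}
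\newcommand{\tih}{\widetilde{h}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tcD}{\widetilde{\cD}}
\newcommand{\tcX}{\widetilde{\cX}}
\newcommand{\tfp}{\widetilde{\fp}}
\newcommand{\tbh}{\widetilde{\bh}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\tgamma}{\widetilde{\gamma}}
\newcommand{\tbtau}{\widetilde{\btau}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\val}{val}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\dinner}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
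\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A Short Proof of the Orbifold Open/Closed Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open/closed correspondence of Mayr and Lerche-Mayr, in the form proved by Liu and Yu, equates the disk invariants of a toric Calabi-Yau 3-orbifold with a framed outer brane and the genus-zero Gromov-Witten invariants of a semi-projective toric Calabi-Yau 4-orbifold. We give a short proof that treats all rational framings at once and uses no mirror symmetry. Localization writes each closed invariant as the corresponding disk invariant plus a polynomial in smaller disk invariants, with coefficients that vanish on the framing torus. The same identity, applied at an auxiliary framing for which the closed moduli space is proper, shows that the disk invariants have no poles there.
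\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:Intro}

The \emph{open/closed correspondence} of Mayr \cite{Mayr01} and Lerche-Mayr \cite{LM01} asserts that counting disks in a Calabi-Yau 3-fold amounts to counting rational curves in a dual Calabi-Yau 4-fold. Bousseau-Brini-van Garrel \cite{BBvG24} obtained examples from Looijenga pairs. Liu and Yu proved the correspondence for smooth toric targets at generic integer framings \cite{LY21}, and then for toric orbifolds at all rational framings, with a semi-projective dual geometry \cite{LY22}. It has since been applied to BPS integrality \cite{Yu23} and to open WDVV equations \cite{YZ23}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{LY22}.

\subsection{Numerical correspondence for orbifolds}
Let $\cX$ be a toric Calabi-Yau 3-orbifold whose coarse moduli space $X$ is semi-projective. Let $\cL \subset \cX$ be an Aganagic-Vafa outer brane, with coarse moduli space $L$ and framing $f \in \bQ$. A disk has a degree $\beta' = \beta + d[B] \in H_2(X,L;\bZ)$, where $\beta \in H_2(X;\bZ)$ is effective, $B$ is the basic disk and $d>0$. It also has a boundary class $\eta = (d,\lambda) \in H_1(\cL;\bZ) \cong \bZ \times \mu_{\fm}$. We call $(\beta',\eta)$ a \emph{disk class}. The following is \cite[Theorems 1.1 and 4.1]{LY22}.

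\begin{theorem}[See Lemma \ref{lem:Construction} and Theorem \ref{thm:Numerical}]\label{thm:Intro}
There are a toric Calabi-Yau 4-orbifold $\tcX$ and an inclusion $\iota: \cX \to \tcX$ with the following properties.
\begin{itemize}
\item $\tcX$ has a semi-projective coarse moduli space $\tX$.
\item $\iota$ induces an injection $\iota_*: H_2(X,L;\bZ) \to H_2(\tX;\bZ)$.
\item For every disk class $(\beta',\eta)$ and all $\gamma_1, \dots, \gamma_n \in H^2_{\mathrm{CR}}(\cX;\bQ)$,
$$
\inner{\gamma_1, \dots, \gamma_n}^{\cX,(\cL,f)}_{\beta',\eta} = \inner{\tgamma_1, \dots, \tgamma_n, \tgamma_{\tk}}^{\tcX,T_f}_{\iota_*\beta'}.
$$
Here $\tgamma_i$ is an equivariant lift of $\gamma_i$, and $\tgamma_{\tk}$ is an equivariant class of degree $4$ determined by $\eta$.
\end{itemize}
\end{theorem}

The 4-orbifold, the insertions and the signs are those of \cite{LY22}. Both sides are defined by localization. This first gives rational functions of torus weights, namely of $\su_1, \su_2$ on the left and of $\su_1,\su_2,\su_4$ on the right. One then sets $\su_4 = 0$ and $\su_2 = f\su_1$. It is part of the theorem that these restrictions exist.

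The difficulty is that the contribution of a single localization graph can have a pole along $\su_2 = f\su_1$. For this reason, the graph-by-graph vanishing argument in \cite{LY22} is made for generic $f$ only. The remaining framings are reached by interpolation in $f$. This step needs the closed invariants to have no pole, which is deduced in \cite[Section 6]{LY22} from the mirror theorem for $\tcX$ \cite{CCIT15} and a term-by-term analysis of its $I$-function. A second route, pointed out at the end of that section, combines the same two ingredients with the open mirror theorem of \cite{FLT22}; see \cite{FLYZ26} for fractional framings. The extension to several branes by Yu-Zhang-Zong \cite{YZZ25} goes through relative invariants and assumes a generic framing.

We sum the graphs before setting $\su_2 = f\su_1$. The graphs that survive at $\su_4=0$ are stars, and each branch of a star sums to a whole disk invariant. For every $f$, this gives an identity (Proposition \ref{prop:Triangular})
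\begin{equation}\label{eqn:Intro}
\inner{\tgamma_1, \dots, \tgamma_n, \tgamma_{\tk}}^{\tcX}_{\iota_*\beta'}\Big|_{\su_4 = 0} = \inner{\gamma_1, \dots, \gamma_n}^{\cX,\cL}_{\beta',\eta} + (\su_2 - f\su_1)\,\Phi,
\end{equation}
where $\Phi$ is a polynomial over $\bQ[\su_1^{\pm 1},\su_2]$ in disk invariants with smaller $d+n$. We use it twice.
\begin{itemize}
\item Before restriction, the disk invariants depend on the framing only through a sign. We may therefore study them at the auxiliary framing $1/(d+1)$. There $\tgamma_{\tk}$ lives on a twisted sector that is a single point, so the closed moduli space is proper and the left-hand side of \eqref{eqn:Intro} has no poles. By induction, all disk invariants lie in $\bQ[\su_1^{\pm1},\su_2]$.
\item At the given framing $f$, the last term of \eqref{eqn:Intro} then vanishes on $\su_2 = f\su_1$. This is the correspondence.
\end{itemize}
The mirror theorem, the $I$-function, the genericity assumption and the interpolation all disappear. Mumford's relation for Hurwitz-Hodge bundles, also used in \cite{LY22}, is replaced by a dimension count.

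The results we quote are virtual localization \cite{GP99,Liu13}, the formula of Fang-Liu-Tseng for disk invariants \cite{FLT22}, and the properness of moduli of twisted stable maps \cite{AV02}. No result of \cite{LY22} is assumed. However, Lemmas \ref{lem:Old}, \ref{lem:Edge} and \ref{lem:Stars} below are condensed forms of computations made there, in Lemmas 4.2, B.10 and 4.4 respectively. What is new is the identity \eqref{eqn:Intro} and its use at a second framing. The general device of constraining localization terms by an integral over a proper moduli space is well known. It appears in Givental's proof of the mirror theorem \cite{Givental96}, and it controls the framing dependence of Hodge integrals in the work of Liu-Liu-Zhou \cite{LLZ07}.

\subsection{Correspondence of generating functions}
Our proof also shows that the closed invariants not accounted for by Theorem \ref{thm:Intro} vanish. The statements on generating functions and the $J$-function in \cite[Theorems 1.2 and 1.3]{LY22} follow formally (Corollary \ref{cor:Generating}), so they too are independent of mirror symmetry. The B-model statement \cite[Theorem 1.4]{LY22} is a separate identity of hypergeometric series, which we neither use nor reprove.

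\subsection{Organization of the paper}
Section \ref{sect:Construction} describes the two geometries, and Section \ref{sect:GW} sets out the invariants and the quoted localization formulas. Section \ref{sect:Numerical} contains the proof of the correspondence. Section \ref{sect:Generating} treats generating functions.

\section{Toric geometry and constructions}\label{sect:Construction}
In this section, we recall the construction of $\tcX$ from \cite{LY22} and prove the first two assertions of Theorem \ref{thm:Intro}.

\subsection{Preliminaries on toric orbifolds}
Consider a complex toric orbifold with lattice $N$, ray generators $b_i$ and toric divisors $\cD_i$. We denote a cone $\sigma$ by its set of indices, and its orbit closure by $\cV(\sigma)$. A maximal cone gives a fixed point $\cB G_\sigma$, where $G_\sigma = N/\sum_{i \in \sigma}\bZ b_i$. The tangent space there is the sum of the fibers of $\cO(\cD_i)$ for $i \in \sigma$; we call the $i$-th summand \emph{direction $i$}. The weights $\bw_i$ of these directions form the basis dual to $(b_i)_{i \in \sigma}$. The class of $c \in N$ acts on direction $i$ by $\exp(2\pi\sqrt{-1}\inner{\bw_i,c})$, and its age is the sum of the fractional parts of the $\inner{\bw_i,c}$.

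In the Calabi-Yau case, the character $\sum_{i\in\sigma} \bw_i$ does not depend on $\sigma$, and its kernel is the \emph{Calabi-Yau torus}. All weights and equivariant classes below refer to this torus. Thus the only linear relation among the weights at a fixed point is that their sum is zero.

\subsection{The toric Calabi-Yau 3-orbifold and the framed brane}
The fan of $\cX$ is the fan over a regular triangulation of a convex lattice polygon $P$. Let $b_i = (m_i,n_i,1) \in \bZ^3$, $1 \le i \le R$, be the vertices of the triangulation. The brane meets the line $\cV(\tau_0)$ of a boundary edge $\tau_0 = \{2,3\}$, which lies in a unique triangle $\sigma_0 = \{1,2,3\}$. Coordinates are chosen so that
$$
b_1 = (\fr,-\fs,1), \qquad b_2 = (0,\fm,1), \qquad b_3 = (0,0,1), \qquad \fm > 0, \quad 0 \le \fs < \fr.
$$
Let $\su_1,\su_2,\su_3$ be the coordinate characters, so that the Calabi-Yau torus is $T' = \ker \su_3$. The weights at $\fp_0 := \cV(\sigma_0)$ are
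$$
\bw_1 = \frac{\su_1}{\fr}, \qquad \bw_2 = \frac{\fs\su_1 + \fr\su_2}{\fr\fm}, \qquad \bw_3 = -\bw_1-\bw_2.
$$

We need only the topology of the brane; see \cite{FLT22}. It is homotopy equivalent to the open orbit $\fo$ of $\cV(\tau_0)$, and $L$ bounds a disk $B$ in the coarse moduli space of that line. We have
$$
H := H_1(\cL;\bZ) = \pi_1(\fo) = \bZ^3/(\bZ b_2 + \bZ b_3), \qquad H_2(X,L;\bZ) = H_2(X;\bZ) \oplus \bZ[B].
$$
A class $\eta \in H$ has winding number $d = \inner{\su_1,\eta}$ and an image $h(\eta) \in G_{\sigma_0}$. We work with $\eta$ itself, so no splitting $H \cong \bZ \times \mu_{\fm}$ has to be chosen.

Write $f = \fb/\fa$ in lowest terms with $\fa > 0$, and set
$$
\theta := \su_2 - f\su_1, \qquad \Lambda := \bQ[\su_1^{\pm 1},\su_2].
$$
The framing torus $T_f \subset T'$ is given by $\theta = 0$. The ring $\Lambda$ does not depend on $f$.

\subsection{The corresponding toric Calabi-Yau 4-orbifold}
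In $\bZ^4$, let
$$
\tb_i = (b_i,0) \quad (1 \le i \le R), \qquad \tb_{R+1} = (-\fa,-\fb,1,1), \qquad \tb_{R+2} = (0,0,1,1).
$$
Call a boundary edge of the triangulation of $P$ \emph{visible} if its inward normal is positive on $(\fa,\fb)$. By convexity, the visible edges form a path. This path contains $\tau_0$ since $\fa>0$. Let $\tcX$ be the toric orbifold with maximal cones
$$
\sigma \cup \{R+2\} \quad (\sigma \text{ a triangle}), \qquad \tau \cup \{R+1,R+2\} \quad (\tau \text{ a visible edge}).
$$
We call these cones, and their fixed points, \emph{old} and \emph{new} respectively. The old cones define an open substack $\cX \times \bC$, and $\iota$ is the inclusion of $\cX \times \{0\}$. Let $\tcD_i$ be the toric divisors and $\su_1, \dots, \su_4$ the coordinate characters. Since $\inner{\su_3,\tb_i} = 1$ for all $i$, the orbifold $\tcX$ is Calabi-Yau, with Calabi-Yau torus $\tT' = \ker \su_3$. The subtorus $T' \subset \tT'$ is given by $\su_4 = 0$.

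The line $\fl_0 := \cV(\{2,3,R+2\})$ compactifies $\cV(\tau_0)$ by adding the new fixed point $\tfp_0 := \cV(\{2,3,R+1,R+2\})$. We extend $\iota_*$ to $H_2(X,L;\bZ)$ by sending $[B]$ to the class of the coarse line $l_0$ of $\fl_0$.

\begin{lemma}\label{lem:Construction}
The variety $\tX$ is semi-projective, and $\iota_*: H_2(X,L;\bZ) \to H_2(\tX;\bZ)$ is injective.
\end{lemma}

\begin{proof}
The old cones give a regular triangulation of the pyramid over $P$ with apex $\tb_{R+2}$. Its boundary triangles that can be seen from $\tb_{R+1} = \tb_{R+2} - (\fa,\fb,0,0)$ are the $\tau \cup \{R+2\}$ with $\tau$ visible. So the old and new cones together triangulate the convex hull of all the $\tb_i$. Giving $\tb_{R+1}$ a sufficiently large height shows that this triangulation is regular. Hence $\tX$ is semi-projective.

Build $\tX$ from $X \times \bC$ by adding the charts $\bC^4/G$ of the new cones, in their order along the path. The first chart meets $X \times \bC$ in $\{x_{R+1} \ne 0\}/G$. Each later chart meets the preceding union in $\{(x_{R+1},x_i) \neq (0,0)\}/G$, where $i$ is the next vertex of the path. These intersections retract onto a circle or a lens space, so they have $H_2 = 0$. By Mayer-Vietoris, $H_2(X;\bZ)$ injects into $H_2(\tX;\bZ)$. Finally, $\tcD_{R+1}$ is disjoint from $\cX$ and has degree $1/\fa$ on $l_0$, so it detects the coefficient of $[B]$.
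\end{proof}

\subsection{Comparison of toric geometry}\label{sect:Comparison}

\subsubsection{Lines and weights}
Every maximal cone contains $R+2$. The compact invariant lines of $\tcX$ are therefore of three kinds:
\begin{itemize}
\item \emph{old lines}, which are the compact invariant lines of $\cX$;
\item \emph{bridges} $\cV(\tau \cup \{R+2\})$ with $\tau$ visible, which join an old point to a new one;
\item \emph{new lines} $\cV(\{i,R+1,R+2\})$, which join two new points.
\end{itemize}
The only bridge at $\tfp_0$ is $\fl_0$. The characters $\su_4$ and $\su_3 - \su_4$ are $T'$-invariant functions on $\tcX$. Their divisors give $T'$-equivariant isomorphisms
\begin{equation}\label{eqn:Trivial}
\cO(\tcD_{R+1} + \tcD_{R+2}) \cong \cO \cong \cO(\tcD_1 + \dots + \tcD_R).
\end{equation}
Hence, at a new point $\{i,i',R+1,R+2\}$, the four weights restrict on $T'$ to
\begin{equation}\label{eqn:NewWeights}
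y, \quad -y, \quad x, \quad -x.
\end{equation}
Here $x$ and $y$ are linearly independent, because the four weights span $\bQ\su_1 \oplus \bQ\su_2$. The bridge has tangent weight $x$, and the new lines have tangent weight $\pm y$.

\subsubsection{The stabilizer of $\tfp_0$}
The weights at $\tfp_0$ in the directions $2,3,R+1,R+2$ are
\begin{equation}\label{eqn:CenterWeights}
\frac{\theta}{\fm}, \qquad -\frac{\theta}{\fm} - \su_4, \qquad -\frac{\su_1}{\fa}, \qquad \frac{\su_1}{\fa} + \su_4.
\end{equation}
Its stabilizer is $\tG = H/\bZ(\fa,\fb,0) \cong \mu_{\fa\fm}$. Let $\tih: H \to \tG$ be the quotient map. Since $\fa \ne 0$, a class $\eta$ is determined by $d$ and $\tih(\eta)$.

If $(d,c,0)$ represents $\eta$, then $k = \tih(\eta)$ acts on the four directions by $\zeta, \zeta^{-1}, \omega, \omega^{-1}$, where
$$
\zeta = e^{2\pi\sqrt{-1}(c - fd)/\fm}, \qquad \omega = e^{-2\pi\sqrt{-1}d/\fa}.
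$$
If $\zeta = 1$, then $\fa \mid d$, so $\omega = 1$ and $k=1$. Thus every $k \ne 1$ has age exactly $1$ on the plane of directions $2$ and $3$. Its total age is $1$ if $\fa \mid d$. If $\fa \nmid d$, its total age is $2$ and it fixes no direction. Define
$$
\kappa(k) := \begin{cases}
(\theta/\fm)(-\su_1/\fa) & \text{if } k = 1,\\
-\su_1/\fa & \text{if } \age(k) = 1,\\
1 & \text{if } \age(k) = 2.
\end{cases}
$$
Then $\kappa(k^{-1}) = \kappa(k)$. With $\eu$ denoting the equivariant Euler class, we have
\begin{equation}\label{eqn:Square}
\eu\big((T_{\tfp_0}\tcX)^k\big)\big|_{\su_4 = 0} = \pm\kappa(k)^2.
\end{equation}

\subsubsection{Insertions}
The group $H^2_{\mathrm{CR}}(\cX;\bQ)$ has a basis consisting of $\cD_4, \dots, \cD_R$ and the units $\one_j$ of the sectors of age $1$. We lift $\cD_i$ to the equivariant classes of $\cD_i$ on $\cX$ and of $\tcD_i$ on $\tcX$, and we lift $\one_j$ to $\one_j$. By linearity, this defines the lifts $\gamma$ and $\tgamma$ of any class $\gamma$, as in \cite[Convention 2.5]{LY22}. At old points they agree modulo $\su_4$. The restriction of $\tgamma$ to the point $(\tfp_0,k)$ of the inertia stack is a rational number, which is zero if $k=1$.

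For $\tk \in \tG$, the additional insertion is the following class in localized equivariant cohomology:
$$
\tgamma_{\tk} := \begin{cases}
\tcD_2\tcD_3\tcD_{R+1}/(-\theta/\fm - \su_4) & \text{if } \tk = 1,\\
\tcD_{R+1}\one_{\tk^{-1}} & \text{if } \age(\tk) = 1,\\
\one_{\tk^{-1}} & \text{if } \age(\tk) = 2.
\end{cases}
$$
The sector of $\tk^{-1}$ is $\cV(\{2,3\})$ in the second case and $\tfp_0$ in the third. Only one maximal cone contains $\{2,3,R+1\}$. So $\tgamma_{\tk}$ restricts to $\kappa(\tk)$ at $(\tfp_0,\tk^{-1})$, and to zero at every other fixed point of the inertia stack.

\section{Orbifold Gromov-Witten invariants and localization}\label{sect:GW}
In this section, we state the localization formulas for the two kinds of invariants. We also note that some of the closed invariants are integrals over proper moduli spaces.

\subsection{Torus-fixed locus and decorated graphs}
Let $\cZ$ be $\cX$ or $\tcX$. The components of the fixed locus of $\Mbar_{0,n}(\cZ,\beta)$ are indexed by trees $\Gamma$ with the following decorations.
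\begin{itemize}
\item A vertex $v$ carries a fixed point $\fp_v = \cB G_v$, with tangent space $T_v$.
\item An edge $e$ carries a compact invariant line $\fl_e$ joining the points of its two vertices, with generic stabilizer $G_e$. It also carries a representable cover $\varphi_e: \cC_e \to \fl_e$ of coarse degree $d_e>0$. The domain is a smooth genus-zero twisted curve, totally ramified over the two fixed points and with no stacky points elsewhere. The coarse lines satisfy $\sum_e d_e[l_e] = \beta$.
\item Each marking $i$ is placed at a vertex $v$ and carries an element $k_i \in G_v$.
\end{itemize}
For a flag $F = (e,v)$, let $k_F \in G_v$ be the monodromy of $\varphi_e$ at that end. Let $t_F$ be the tangent weight there of the coarse curve of $\cC_e$; it is a positive multiple of the weight of $\fl_e$ at $\fp_v$. The flags and markings at $v$ are its \emph{special points}. Their \emph{twistings} $\vec{k}_v = (k_F^{-1},k_i)$ are required to have product $1$. A vertex is \emph{stable} if it has at least three special points.

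For an edge $e$ and a stable vertex $v$, set
\begin{align*}
\bh(e) &:= \frac{1}{d_e|G_e|}\cdot\frac{\eu\big(H^1(\cC_e,\varphi_e^*T\cZ)\big)}{\eu\big(H^0(\cC_e,\varphi_e^*T\cZ)^{\mathrm{mov}}\big)},\\
\bh(v) &:= \prod_{i \text{ at } v}\gamma_i|_{(\fp_v,k_i)}\int_{\Mbar_{0,\vec{k}_v}(\cB G_v)}\frac{1}{\eu(R\pi_*T_v)}\prod_{F \text{ at } v}\frac{|G_v|\eu(T_v^{k_F})}{t_F - \bar\psi_F}.
\end{align*}
Here $\pi$ is the universal curve, on which the representation $T_v$ defines a vector bundle. An unstable vertex has one flag, or one flag and one marking, or two flags. In these three cases, set
$$
\bh(v) := t_F, \qquad \bh(v) := \gamma_i|_{(\fp_v,k_i)}, \qquad \bh(v) := \frac{|G_v|\eu(T_v^{k_F})}{t_F + t_{F'}}.
$$
Let $\bh(\Gamma)$ be the product of all edge and vertex factors. We write $\tbh$ in place of $\bh$ when $\cZ = \tcX$.

\begin{theorem}[{\cite[Theorem 137]{Liu13}}]\label{thm:Localization}
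The genus-zero equivariant invariants of $\cZ$, defined by virtual localization, are the finite sums
$$
\inner{\gamma_1, \dots, \gamma_n}^{\cZ}_\beta = \sum_\Gamma \frac{\bh(\Gamma)}{|\Aut\Gamma|}.
$$
\end{theorem}

The orders of the $k_F$, which appear in the formula of \cite{Liu13}, cancel when it is written in terms of the coarse weights $t_F$.

Edge factors are computed as follows. Let $E$ be an equivariant line bundle on $\cC_e$, with weights $w,w'$ and ages $\epsilon,\epsilon' \in [0,1)$ at the two ends. Let $t$ be the flag weight at the first end. Then $\deg E = (w-w')/t$. The pushforward of $E$ to the coarse curve has degree $\ell = \deg E - \epsilon - \epsilon' = \floor{\deg E - \epsilon}$, and has weight $w - \epsilon t$ at the first end. So the weights of the cohomology of $E$ are
\begin{equation}\label{eqn:LineBundle}
w - (\epsilon + j)t, \qquad \text{with } 0 \le j \le \ell \text{ for } H^0 \text{ and } \ell < j < 0 \text{ for } H^1.
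\end{equation}
The weights at a fixed point are pairwise linearly independent, so the normal directions of $\fl_e$ contribute no zero weight. The bundle $\varphi_e^*T\fl_e$ has no $H^1$, and its moving weights are nonzero multiples of $t$.

\subsection{Disk invariants of \texorpdfstring{$(\cX,\cL,f)$}{(X,L,f)}}\label{sect:Disk}
Let $(\beta',\eta)$ be a disk class, with $\beta' = \beta + d[B]$. Localization on the moduli space of open stable maps defines
$$
\inner{\gamma_1, \dots, \gamma_n}^{\cX,\cL}_{\beta',\eta} \in \bQ(\su_1,\su_2),
$$
which is homogeneous of degree $0$ for insertions of degree $2$. We call $d+n$ the \emph{size} of this invariant. The framed invariant $\inner{\gamma_1, \dots, \gamma_n}^{\cX,(\cL,f)}_{\beta',\eta}$ is its restriction to $\theta = 0$.

Let $h = h(\eta)$, and let $\epsilon_i \in [0,1)$ be the age of $h$ on direction $i$ at $\fp_0$. Define $w_i \in \bQ$ by $\bw_i|_{\theta = 0} = w_i\su_1$. Put
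$$
t = \frac{\su_1}{d}, \qquad \xi = \frac{\bw_2}{t} - \epsilon_2, \qquad M = \floor{d/\fr} + \age(h) = \frac{d}{\fr} + \epsilon_2 + \epsilon_3.
$$
The \emph{disk factor} \cite{BC11,Ross14,FLT22}, with the orientation chosen in \cite{LY22}, is
\begin{equation}\label{eqn:DiskFactor}
D_\eta = (-1)^{\floor{dw_3 - \epsilon_3} + \ceil{d/\fa}}\,\frac{t^{\age(h)-1}}{d\,\fm\,\floor{d/\fr}!}\prod_{j=1}^{M-1}(\xi + j).
\end{equation}

\begin{theorem}[{\cite[Proposition 3.3]{FLT22}}]\label{thm:FLT}
Let $\phi$ be the equivariant class of the point $(\fp_0,h^{-1})$ of the inertia stack. With the usual conventions for unstable integrals when $\beta = 0$ and $n \le 1$, we have
$$
\inner{\gamma_1, \dots, \gamma_n}^{\cX,\cL}_{\beta',\eta} = |G_{\sigma_0}|\,D_\eta\,\Big\langle \gamma_1, \dots, \gamma_n, \frac{\phi}{t - \bar\psi}\Big\rangle^{\cX}_\beta.
$$
\end{theorem}

The class $\phi$ restricts to $\eu((T_{\fp_0}\cX)^h)$ at $(\fp_0,h^{-1})$ and to zero at the other fixed points. So the last marking contributes exactly the factor of a flag. Call a flag with no edge attached a \emph{leg}, and treat it as any other flag in $\bh(v)$. In terms of graphs, Theorem \ref{thm:FLT}, including its unstable cases, reads
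\begin{equation}\label{eqn:DiskSum}
\inner{\gamma_1, \dots, \gamma_n}^{\cX,\cL}_{\beta',\eta} = D_\eta \sum_\Gamma \frac{\bh(\Gamma)}{|\Aut\Gamma|}.
\end{equation}
The sum is over trees of degree $\beta$ for $\cX$ with $n$ markings and one leg $F$ at $\fp_0$, where $k_F = h(\eta)$ and $t_F = \su_1/d$. Observe that \emph{the framing enters \eqref{eqn:DiskSum} only through the sign of $D_\eta$}.

\subsection{Closed invariants of \texorpdfstring{$\tcX$}{the 4-orbifold}}
Let $\tbeta \in H_2(\tX;\bZ)$ be effective and let $\tk \in \tG$. The closed invariant is the iterated restriction
$$
\inner{\tgamma_1, \dots, \tgamma_n,\tgamma_{\tk}}^{\tcX,T_f}_{\tbeta} := \Big(\inner{\tgamma_1, \dots, \tgamma_n,\tgamma_{\tk}}^{\tcX}_{\tbeta}\Big|_{\su_4 = 0}\Big)\Big|_{\theta = 0}.
$$

\begin{lemma}\label{lem:Proper}
If $\age(\tk) = 2$, then $\inner{\tgamma_1, \dots, \tgamma_n,\tgamma_{\tk}}^{\tcX}_{\tbeta} \in \bQ[\su_1,\su_2,\su_4]$.
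\end{lemma}

\begin{proof}
By Lemma \ref{lem:Construction}, $\tX$ is projective over its affinization $\tX_0$. Every stable map lands in a fiber over $\tX_0$, so $\Mbar_{0,n+1}(\tcX,\tbeta)$ is proper over $\tX_0$ by \cite[Theorem 1.4.1]{AV02}. The insertion $\tgamma_{\tk} = \one_{\tk^{-1}}$ selects the open and closed substack on which the last marking lies in the sector of $\tk^{-1}$. This sector is the point $\tfp_0$. The substack thus lies over a single point of $\tX_0$ and is proper. By the virtual localization theorem \cite{GP99}, the invariant is the equivariant integral of $\prod_{i\le n}\mathrm{ev}_i^*\tgamma_i$ over its virtual class. It is therefore a polynomial.
\end{proof}

\section{Numerical open/closed correspondence}\label{sect:Numerical}
In this section, we prove the identity \eqref{eqn:Intro} and deduce the correspondence from it.

\subsection{The statement}
We say that a pair $(\tbeta,\tk)$ \emph{comes from} the disk class $(\beta',\eta)$ if $\tbeta = \iota_*\beta'$ and $\tk = \tih(\eta)$. There is at most one such disk class, because $\iota_*$ is injective and $\eta$ is determined by $d$ and $\tih(\eta)$.

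\begin{theorem}\label{thm:Numerical}
Let $f \in \bQ$ and $\gamma_1, \dots, \gamma_n \in H^2_{\mathrm{CR}}(\cX;\bQ)$. All the restrictions defining the framed disk invariants and the closed invariants exist. If $(\tbeta,\tk)$ comes from $(\beta',\eta)$, then
$$
\inner{\gamma_1, \dots, \gamma_n}^{\cX,(\cL,f)}_{\beta',\eta} = \inner{\tgamma_1, \dots, \tgamma_n,\tgamma_{\tk}}^{\tcX,T_f}_{\tbeta}.
$$
If $(\tbeta,\tk)$ comes from no disk class, the closed invariant is zero.
\end{theorem}

We expand the closed invariant by Theorem \ref{thm:Localization}. In view of the restrictions of $\tgamma_{\tk}$, we consider only trees in which the marking $n+1$ has twisting $\tk^{-1}$ and lies at a vertex $v_0$ over $\tfp_0$. Vertices and edges inherit the names old, new and bridge. An \emph{old component} is a connected component of the subgraph spanned by the old vertices. It is a decorated tree for $\cX$, with one leg for each bridge attached to it. A tree is a \emph{star}, with \emph{center} $v_0$, if $v_0$ is its only new vertex. In a star, each old component is joined to the center by a single edge over $\fl_0$.

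\subsection{Matching contributions}
The next two lemmas match a branch of a star with a term of \eqref{eqn:DiskSum}.

\begin{lemma}\label{lem:Old}
If $\Gamma'$ is an old component with $b$ legs, then $\su_4^{1-b}\,\tbh(\Gamma')$ is regular along $\su_4 = 0$ and restricts there to $\bh(\Gamma')$.
\end{lemma}

\begin{proof}
We have $T\tcX|_{\cX} = T\cX \oplus \cO$, where $\cO$ has weight $\su_4$. The second summand contributes $\su_4^{-1}$ for each edge and $\su_4^{\val(v)-1}$ for each vertex, stable or not, where $\val(v)$ is the number of flags at $v$. If $\Gamma'$ has $a$ edges, it has $a+1$ vertices and $2a+b$ flags. So the total exponent is $b-1$. What remains is the expression for $\bh(\Gamma')$ with $\tT'$-weights in place of $T'$-weights, and its denominators are nonzero on $T'$.
\end{proof}

The covers of $\fl_0$ are classified by the classes $\eta \in \pi_1(\fo) = H$ with $d > 0$. A loop in $\bC^*$ encircles $0$ and $\infty$ in opposite senses. So the cover of class $\eta$ has monodromy $h(\eta)$ at $\fp_0$ and $\tih(\eta)^{-1}$ at $\tfp_0$. Its flag weights are $t = \su_1/d$ and $-t$.

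\begin{lemma}\label{lem:Edge}
If $e$ is an edge of class $\eta$ over $\fl_0$, then $\tbh(e)|_{\su_4 = 0} = D_\eta/\kappa(\tih(\eta))$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sect:Disk}. Let $\delta$ and $\delta'$ be the indicators of the conditions $\tih(\eta) = 1$ and $\fa \mid d$, so that $\kappa(\tih(\eta)) = (\theta/\fm)^{\delta}(-\su_1/\fa)^{\delta'}$. We apply \eqref{eqn:LineBundle}, with $\su_4 = 0$, to $T\fl_0$ and the three normal line bundles.

The bundle $T\fl_0$ gives the weights $jt$ with $-d/\fa \le j \le d/\fr$ in $H^0$. The bundle $\cO(\tcD_{R+2})$ gives the weights $jt$ with $0 < j < d/\fa$ in $H^1$. Together they contribute
\begin{equation}\label{eqn:EdgeOne}
\frac{(-1)^{\ceil{d/\fa}-1}}{(-\su_1/\fa)^{\delta'}\,\floor{d/\fr}!\;t^{\floor{d/\fr}}}.
\end{equation}

For $i = 2,3$, the pullback of $\cO(\tcD_i)$ has degree $dw_i$; put $\ell_i = \floor{dw_i - \epsilon_i}$. The ages of these two bundles at $\tfp_0$ add up to $1-\delta$, so $\ell_2 + \ell_3 = -M-1+\delta$. Also $\bw_3/t - \epsilon_3 = -\xi - M$. Extend products to all integer limits by the rule $\prod_{j=p}^{q}\prod_{j=q+1}^{r} = \prod_{j=p}^{r}$. The Euler class of $H^0 - H^1$ for the two bundles is then
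\begin{equation}\label{eqn:EdgeTwo}
\begin{aligned}
t^{\ell_2+\ell_3+2}&\prod_{j=0}^{\ell_2}(\xi - j)\prod_{j=0}^{\ell_3}(-\xi-M-j)\\
&= (-1)^{\ell_3+1}\,t^{1-M+\delta}\prod_{j=-\ell_2}^{0}(\xi+j)\prod_{j=M}^{-\ell_2-1+\delta}(\xi+j)
= \frac{(-1)^{\ell_3+1}\,(\theta/\fm)^{\delta}}{t^{M-1}\prod_{j=1}^{M-1}(\xi+j)}.
\end{aligned}
\end{equation}
In the last step we used that, if $\delta = 1$, the repeated factor $t(\xi - \ell_2)$ is the weight $\theta/\fm$ of $\cO(\tcD_2)$ at $\tfp_0$. Now divide \eqref{eqn:EdgeOne} by \eqref{eqn:EdgeTwo} and by $d_e|G_e| = d\fm$, and compare with \eqref{eqn:DiskFactor}.
\end{proof}

\subsection{Vanishing arguments}

\begin{lemma}\label{lem:Stars}
If $\Gamma$ is not a star, then $\tbh(\Gamma)$ vanishes along $\su_4 = 0$.
\end{lemma}

\begin{proof}
We bound the order in $\su_4$ of each factor, using \eqref{eqn:NewWeights} and \eqref{eqn:LineBundle}. All weights are restricted to $T'$.

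\emph{A bridge has order at least $0$.} Two of its normal directions give weights in $\pm y + \bQ x$, which are nonzero. The third, $\cO(\tcD_{R+2}) \cong \cO(-\tcD_{R+1})$, has negative degree and so has no $H^0$.

\emph{A new edge has order at least $1$.} Let it cover $\fl = \cV(\{i,R+1,R+2\})$. The directions $R+1$ and $R+2$ give weights in $\pm x + \bQ y$, which are nonzero. By \eqref{eqn:Trivial}, $\cO(\tcD_i)|_{\fl}$ is the ideal sheaf of the toric boundary of $\fl$, that is, the canonical bundle $K_{\fl}$. Its pullback has no $H^0$. Its $H^1$ has a zero weight, since the dual space $H^0(\cC_e,K_{\cC_e} \otimes \varphi_e^*T\fl)$ contains the invariant section $d\varphi_e \neq 0$.

\emph{A new vertex has order at least $0$, unless it joins exactly two edges, both new; then its order is at least $-1$.} Indeed, the only denominators are the tangent weights and the sum $t_F + t_{F'}$ at an unstable vertex with two flags. This sum can vanish on $T'$ only if the flags point along $y$ and $-y$.

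Let $a$ be the number of new edges, and $a'$ the number of these exceptional vertices. The new edges form a forest, so $a' < a$ unless $a = a' = 0$. Let the old components have $b_1,b_2,\dots \ge 1$ legs. By Lemma \ref{lem:Old}, the order of $\tbh(\Gamma)$ is at least
$$
(a - a') + \sum_j (b_j - 1).
$$
This is positive unless there is no new edge and every old component has one leg. In that case no path joins two new vertices, so $\Gamma$ is a star.
\end{proof}

Consider a star whose central edges have classes $\eta_1, \dots, \eta_q$, where $q \ge 0$. We move the denominators of Lemma \ref{lem:Edge} to the center by setting
$$
W(v_0) := \frac{\tbh(v_0)|_{\su_4 = 0}}{\kappa(\tih(\eta_1))\cdots\kappa(\tih(\eta_q))}.
$$

\begin{lemma}\label{lem:Center}
If $v_0$ is unstable, then $q=1$, $\tih(\eta_1) = \tk$ and $W(v_0) = 1$. If $v_0$ is stable, then $W(v_0) \in \theta\Lambda$.
\end{lemma}

\begin{proof}
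An unstable center has one flag and the marking $n+1$. Their twistings $\tih(\eta_1)$ and $\tk^{-1}$ have product $1$, and $\tbh(v_0) = \kappa(\tk)$. This proves the first claim.

Suppose $v_0$ has $\nu \ge 3$ special points, of which $\nu'$ have nontrivial twisting. Its moduli space $\Mbar$ has dimension $\nu - 3$. Let $V \subset T_{v_0}$ be the plane of directions $2$ and $3$, whose weights are $\pm\theta/\fm$. Every nontrivial element of $\tG$ has age $1$ on $V$, so $R\pi_*V$ has rank $2 - \nu'$ by Riemann-Roch. Therefore
$$
\frac{1}{\eu(R\pi_*V)} = \sum_{p=0}^{\nu-3}c_p\,\theta^{\nu'-2-p} \qquad \text{with } c_p \in H^{2p}(\Mbar;\bQ).
$$
Each exponent here is at least $1 - (\nu - \nu')$.

All the other factors of the integrand lie in $H^*(\Mbar;\bQ) \otimes \Lambda$. Indeed, the other two tangent weights and the $t_F$ are nonzero multiples of $\su_1$, and by \eqref{eqn:Square} the numerator left at a flag is $\pm|\tG|\kappa(k_F)$. Moreover, each of the $\nu - \nu'$ untwisted special points contributes a multiple of $\theta$. An untwisted flag or last marking contributes $\kappa(1)$, and any other untwisted marking contributes $0$. Hence $W(v_0) \in \theta\Lambda$.
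\end{proof}

\subsection{Completing the proof}

\begin{proposition}\label{prop:Triangular}
For every $f \in \bQ$, the invariant $\inner{\tgamma_1, \dots, \tgamma_n,\tgamma_{\tk}}^{\tcX}_{\tbeta}$ is regular along $\su_4 = 0$. If $(\tbeta,\tk)$ comes from $(\beta',\eta)$, then
\begin{equation}\label{eqn:Triangular}
\inner{\tgamma_1, \dots, \tgamma_n,\tgamma_{\tk}}^{\tcX}_{\tbeta}\Big|_{\su_4 = 0} = \inner{\gamma_1, \dots, \gamma_n}^{\cX,\cL}_{\beta',\eta} + \theta\,\Phi,
\end{equation}
where $\Phi$ is a polynomial over $\Lambda$ in disk invariants of size less than $d+n$. Otherwise, the left-hand side is $\theta$ times a polynomial over $\Lambda$ in disk invariants.
\end{proposition}

\begin{proof}
Regularity follows from the four lemmas above, and by Lemma \ref{lem:Stars} only stars contribute at $\su_4 = 0$. Order the $q$ central edges of a star, at the cost of a factor $1/q!$. The star then consists of a decorated center and $q$ trees for $\cX$ with one leg each, and its automorphism group is the product of theirs.

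Fix the center, including the classes $\eta_j$ and the set $I_0 \subseteq \{1,\dots,n\}$ of markings at it. Fix also the degree $\beta_j$ and the set $I_j$ of markings of the $j$-th tree. Put $\beta_j' = \beta_j + d_j[B]$, where $d_j$ is the winding number of $\eta_j$. By Lemma \ref{lem:Old} with $b=1$ and Lemma \ref{lem:Edge}, the sum over the $j$-th tree is the right-hand side of \eqref{eqn:DiskSum}. We obtain the finite sum
\begin{equation}\label{eqn:Stars}
\inner{\tgamma_1, \dots, \tgamma_n,\tgamma_{\tk}}^{\tcX}_{\tbeta}\Big|_{\su_4 = 0} = \sum_{q \ge 0}\frac{1}{q!}\sum W(v_0)\prod_{j=1}^q\inner{(\gamma_i)_{i \in I_j}}^{\cX,\cL}_{\beta_j',\eta_j},
\end{equation}
where the inner sum is over the data just fixed, subject to $I_0 \sqcup \dots \sqcup I_q = \{1, \dots, n\}$ and $\sum_j\iota_*\beta_j' = \tbeta$.

Now apply Lemma \ref{lem:Center}. A term with unstable center occurs exactly when $(\tbeta,\tk)$ comes from a disk class. It is then unique and equals $\inner{\gamma_1, \dots, \gamma_n}^{\cX,\cL}_{\beta',\eta}$. All other terms have $W(v_0) \in \theta\Lambda$. Finally, if $\tbeta = \iota_*\beta'$, then $\sum_j d_j = d > 0$. A stable center then has $q \ge 2$ or $I_0 \ne \emptyset$, so $d_j + |I_j| < d+n$ for every $j$.
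\end{proof}

\begin{proposition}\label{prop:Polynomial}
Every disk invariant $\inner{\gamma_1, \dots, \gamma_n}^{\cX,\cL}_{\beta',\eta}$ lies in $\Lambda$.
\end{proposition}

\begin{proof}
A change of framing changes each disk invariant by at most a sign, so the assertion does not depend on the framing. We use induction on the size $d+n$. Apply \eqref{eqn:Triangular} to the 4-orbifold built from the framing $1/(d+1)$. There $\fa = d+1$ does not divide $d$, so $\tk = \tih(\eta)$ has age $2$. The left-hand side of \eqref{eqn:Triangular} lies in $\Lambda$ by Lemma \ref{lem:Proper}, and $\Phi$ lies in $\Lambda$ by the induction hypothesis. Hence so does the remaining term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Numerical}]
Apply Proposition \ref{prop:Triangular} at the given framing $f$. By Proposition \ref{prop:Polynomial}, all the disk invariants that occur in it lie in $\Lambda$. We may therefore set $\theta = 0$, which gives the theorem.
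\end{proof}

\begin{example}
Let $\cX = \bC^3$, $f \in \bZ$ and $n = 0$, and put $s = \su_2/\su_1$. By \eqref{eqn:DiskSum}, the disk invariants of winding numbers $1$ and $2$ are $(-1)^f$ and $(2s+1)/4$. For $d=2$, the only star with a stable center has two edges of degree $1$, and $W(v_0) = \kappa(1)/\su_1^2 = f - s$. So \eqref{eqn:Stars} gives
$$
\frac{2s+1}{4} + \frac{f-s}{2} = \frac{2f+1}{4},
$$
which is the disk invariant at $s = f$.
\end{example}

\section{Generating functions}\label{sect:Generating}
In this section, we pass to generating functions by the formal argument of \cite[Section 5]{LY22}. Let $\btau \in H^2_{\mathrm{CR}}(\cX;\bC)$ have lift $\hat{\btau}$ to $\tcX$, let $\sX$ be a variable, and put
$$
\tbtau := \hat{\btau} + (\fa\tcD_{R+1} + \su_1)\log\sX.
$$
Define the following series, which are to be compared one curve class at a time:
$$
F_{\tk}(\btau,\sX) := \sum_{\substack{(\beta',\eta)\\ \tih(\eta) = \tk}}\sum_{l \ge 0}\frac{\sX^d}{l!}\inner{\btau^l}^{\cX,(\cL,f)}_{\beta',\eta}, \qquad
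\dinner{\cdots} := \sum_{\tbeta}\sum_{l \ge 0}\frac{1}{l!}\inner{\tbtau^l,\cdots}^{\tcX}_{\tbeta}.
$$
The equivariant $J$-function of $\tcX$ is characterized by $(J(\tbtau,z),\alpha) = (\one,\alpha) + \dinner{\one,\alpha/(z - \bar\psi)}$, where $(-,-)$ is the equivariant orbifold Poincar\'e pairing.

\begin{corollary}\label{cor:Generating}
For every $\tk \in \tG$, after restriction to $\su_4 = 0$ and then to $\theta = 0$, we have
$$
F_{\tk}(\btau,\sX) = \dinner{\tgamma_{\tk}} = [z^{-2}]\big(J(\tbtau,z),\tgamma_{\tk}\big).
$$
\end{corollary}

\begin{proof}
The class $\fa\tcD_{R+1} + \su_1$ vanishes at $\tfp_0$ by \eqref{eqn:CenterWeights}, so it contributes nothing in degree zero. By the divisor equation, replacing $\hat{\btau}$ with $\tbtau$ multiplies the part of $\dinner{\tgamma_{\tk}}$ of degree $\tbeta$ by $\sX^{\fa\tcD_{R+1}\cdot\tbeta}$. This factor is $\sX^d$ when $\tbeta = \iota_*\beta'$. The first equality now follows from Theorem \ref{thm:Numerical}. The second is the string equation $\dinner{\one,\tgamma_{\tk}\bar\psi} = \dinner{\tgamma_{\tk}}$.
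\end{proof}

\end{document}
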